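# Variable bandwidth density estimation in sup-norm: all orders of smoothness, and the exact minimax rate on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giné and Sang proved that a kernel estimator with a nonnegative kernel and one bandwidth per observation attains the minimax sup-norm rate for densities in $C^4(\mathbb R^d)$ or $C^6(\mathbb R)$, on bounded sets where the density is bounded below. We prove this for every smoothness $\beta>0$ and every dimension, adaptively, on sets that exhaust $\{f>0\}$. We then determine the best rate such estimators can attain on the whole space. For smooth kernels it is $(\log n/n)^{\min\{\beta/(2\beta+d),\,2/(d+2)\}}$. In particular, the Giné–Sang rate for $C^4$ densities is attainable on all of $\mathbb R^d$ if and only if $d\le4$.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. with law $P$ and density $f$ on $\mathbb R^d$, and let $P_n$ be the empirical measure. Write $\phi_h(x)=h^{-d}\phi(x/h)$. Throughout, we assume:

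**(K)** $K$ is a radially symmetric probability density with compact support and Lipschitz gradient.

A *variable bandwidth estimator* is an estimator of the form
$$
f_{\mathbf h}(t)=\frac1n\sum_{i=1}^nK_{h_i}(t-X_i), \tag{1}
$$
where $\mathbf h=(h_1,\dots,h_n)\in(0,\infty)^n$ may depend on the whole sample. It is always a probability density. Rescaling $K$ does not change this class, so we assume that $K$ is supported in the closed unit ball.

For $\beta,L>0$ put $l=\lceil\beta\rceil-1$. Let $\Sigma(\beta,L)$ be the set of densities whose partial derivatives of orders $0,\dots,l$ are bounded by $L$, and whose derivatives of order $l$ are $(\beta-l)$-Hölder with constant $L$. No tail condition is imposed. Put
$$
\lambda=\frac{\log n}{n},\qquad \psi_n=\lambda^{\beta/(2\beta+d)} .
$$
The classical lower bound, with the infimum over all estimators, is
$$
\liminf_{n\to\infty}\ \psi_n^{-1}\inf_T\sup_{f\in\Sigma(\beta,L)}\mathbb E\|T-f\|_\infty>0 \tag{2}
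$$
(Khas'minskii [9], Stone [17]; see also Lepski [11, Theorem 2]).

### Known results

Kernels that take negative values attain the rate $\psi_n$. Replacing such an estimator by a nearly closest density preserves the rate but loses the kernel form. The question here is what the form (1) can achieve.

With equal bandwidths, the bias of (1) is in general of order $h^2$. Abramson [1] found that $h_i\propto f(X_i)^{-1/2}$ cancels this term, and Terrell and Scott [18] showed that the tails can destroy the gain. McKay [13] repaired this by smooth clipping, and Jones, McKay and Hu [8] obtained bias of order $h^6$.

The strongest sup-norm results for (1) that I know of are those of Giné and Sang [6], following [5]. Let $\mathcal P_{C,k}\subset\Sigma(k,\sqrt d\,C)$ be the set of densities whose derivatives up to order $k$ are uniformly continuous and bounded by $C$. Let $K(t)=\Phi(|t|^2)$ with $\Phi$ compactly supported and twice boundedly differentiable. They prove that the plug-in McKay estimator satisfies
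$$
\sup_{t:\ f(t)>r,\ |t|<1/r}|\hat f(t)-f(t)|=O_{\rm a.s.}\big(\lambda^{4/(8+d)}\big)\quad\text{uniformly in }f\in\mathcal P_{C,4}, \tag{3}
$$
for fixed $r$ above the clipping level. For $d=1$ they obtain the analogous result on $\mathcal P_{C,6}$ with a second estimator.

Nakarmi and Sang [14] later proved a central limit theorem for the same class $\mathcal P_{C,4}$, at points of the same sets. Hall and Minnotte [7] obtain bias of arbitrarily high order by moving the observations, which leaves the class (1).

### New results

Constants $c,C$ depend only on $d$, $K$ and the class of densities. An event holds *with high probability* (w.h.p.) if its probability is at least $1-Cn^{-2}$ for $n\ge n_0$, with $n_0$ uniform over the class. Since $\sum n^{-2}<\infty$, such bounds imply uniform almost sure bounds as in (3).

**Theorem 1.** *Let $r_n\in(0,1)$ tend to $0$. There is a variable bandwidth estimator $\hat f$, depending only on $K$ and $r_n$ and using at most two distinct bandwidths, with the following property. For every $\beta>0$ there is $\kappa=\kappa(\beta,d)>0$ such that, if $r_n\ge n^{-\kappa}$ for all large $n$, then for every $L$ and $f\in\Sigma(\beta,L)$, w.h.p.,*
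$$
\sup_{t:\ f(t)\ge r_n}|\hat f(t)-f(t)|\le C\psi_n,\qquad \|\hat f-f\|_\infty\le Cr_n .
$$

All kernels in [6] satisfy (K). With $r_n=1/\log n$, one estimator therefore gives the rates of both theorems of [6], and the rate $\psi_n$ for every other $\beta$, for all $r$ at once and without the restriction $|t|<1/r$.

For the whole space we use two further conditions, where $\mathcal F$ is the Fourier transform.

**(S)** $\int|\mathcal FK(\xi)|^2|\xi|^d\,d\xi<\infty$.

**(H)** $K$ has Hölder continuous second derivatives.

For $d\le4$, (S) follows from (K), because $K$ lies in the Sobolev space $H^2$. Both conditions hold for every $C^\infty$ kernel satisfying (K), and for $K\propto(1-|x|^2)_+^q$ with integer $q\ge\max(3,d/2)$.

**Theorem 2.** *Let $\varphi_n=\lambda^{\min\{\beta/(2\beta+d),\ 2/(d+2)\}}$.*

*(a) Under (S) there is a variable bandwidth estimator $\hat f$, depending only on $K$, such that for all $\beta,L$ and $f\in\Sigma(\beta,L)$ we have $\|\hat f-f\|_\infty\le C\varphi_n$, both w.h.p. and in expectation.*

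*(b) Under (H), for large $n$, every variable bandwidth estimator satisfies $\sup_{f\in\Sigma(\beta,L)}\mathbb E\|\hat f-f\|_\infty\ge c\varphi_n$.*

Thus (1) attains the unrestricted minimax rate on $\mathbb R^d$ exactly when $\beta(d-2)\le2d$. Theorem 2 rests on sharp bounds for the best possible choice of bandwidths,
$$
\mathcal E_n(f)=\inf_{\mathbf h\in(0,\infty)^n}\|f_{\mathbf h}-f\|_\infty .
$$

**Theorem 3.** *Assume (S). If $f\le L$ and $\nabla f$ is $L$-Lipschitz, then w.h.p. $\mathcal E_n(f)\le C\epsilon_n$, where*
$$
\epsilon_n=\lambda^{1/2}\ \ (d=1),\qquad \epsilon_n=\lambda^{1/2}\log n\ \ (d=2),\qquad \epsilon_n=\lambda^{2/(d+2)}\ \ (d\ge3).
$$

**Theorem 4.** *Let $d\ge3$, and let $f(x)=x_1^2\chi(x)$ be a density with $0\le\chi\in C_c^\infty(\mathbb R^d)$ and $\chi(0)>0$. There is $c=c(f,K)>0$ such that the following hold.*

*(a) For large $n$, all centres $y_i\in\mathbb R^d$ and all $s_i>0$,*
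$$
\Big\|\frac1n\sum_{i=1}^nK_{s_i}(\cdot-y_i)-f\Big\|_\infty\ge c\,n^{-2/(d+2)} .
$$

*(b) Under (H), $\mathbb P\big(\mathcal E_n(f)\ge c\lambda^{2/(d+2)}\big)\to1$.*

**Corollary 5.** *Let $K$ be any kernel allowed in [6]. A variable bandwidth estimator satisfying (3) with the supremum over all of $\mathbb R^d$ exists if and only if $d\le4$. For $d\ge5$ none exists even if the centres $X_i$ in (1) may also be moved arbitrarily.*

The estimators constructed here are new members of the class (1); we make no new claim about McKay's formula. The estimator of Theorem 1 is an explicit randomized plug-in rule, which can also be derandomized. The estimator of Theorem 2 is a minimum distance rule, whose computation we do not address.

## 2. Concentration and a pilot estimator

Put $\sigma(h)=(\lambda/h^d)^{1/2}$. For a function $w$ and a measure $\mu$, let $w\mu$ denote the measure $w\,d\mu$.

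**Lemma 6.** *Let $\phi\in C^1$ satisfy $|\phi(x)|+|\nabla\phi(x)|\le B(1+|x|)^{-d-1}$. Let $w$ be nonrandom and measurable with $|w|\le1$, and let $\lambda^{1/d}\le h\le1$ and $n\ge3$. With probability at least $1-n^{-3}$,*
$$
\|\phi_h*(w(P_n-P))\|_\infty\le C_d\big(\|f\|_\infty^{1/2}\|\phi\|_2\,\sigma(h)+B\sigma(h)^2\big),
$$
*where $C_d$ depends only on $d$.*

*Proof.* Tile $\mathbb R^d$ by unit cubes, and call a cube $Q$ light if $P(Q)<n^{-6}$. The probability that some light cube contains two observations is at most $n^2\sum_{\rm light}P(Q)^2\le n^{-4}$. Outside this event, $(P_n+P)(Q)\le2/n$ for every light cube. By the decay of $\phi$, the light cubes then contribute at most $C_dB/(nh^d)$ at every point.

There are at most $n^6$ other cubes. Their contribution $Y(t)$ is at most $2B/(nh^d)$ in absolute value when $t$ is at distance more than $n$ from their union. Also, $Y$ is Lipschitz with constant $2Bh^{-d-1}\le2Bnh^{-d}$. It therefore suffices to bound $Y$ on an $n^{-2}$-net of the remaining region, which has at most $n^{C_d}$ points.

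At each net point, $Y$ is a centred average of i.i.d. variables bounded by $Bh^{-d}$, with variance at most $\|f\|_\infty\|\phi\|_2^2h^{-d}$. Bernstein's inequality and a union bound finish the proof. ∎

The function $\mathcal FK$ is real and is an entire function of $|\xi|^2$. It is less than $1$ away from the origin and tends to $0$ at infinity. Hence
$$
\Theta(\xi)=\frac{1-\mathcal FK(\xi)}{|\xi|^2},\qquad \Theta(0)=\frac12\int x_1^2K(x)\,dx,
$$
is smooth, has bounded derivatives of every order, and satisfies $c(1+|\xi|^2)^{-1}\le\Theta\le C$. Since $\Lambda^2\Theta(\Lambda\xi)\ge c/(\Lambda^{-2}+|\xi|^2)$, we can fix $\delta\in(0,1/2)$ such that
$$
\Lambda^2\Theta(\Lambda\xi)-\Theta(\xi)\ge1\qquad\text{for }|\xi|\le2\delta,\ \Lambda\ge1/\delta. \tag{4}
$$

Fix a real radial Schwartz function $G$ with $\mathcal FG=1$ near $0$ and $\mathcal FG=0$ for $|\xi|\ge\delta$. This is a flat-top kernel [16]. Its moments of positive order vanish, so Taylor's formula gives $\|G_h*f-f\|_\infty\le C_1h^\beta$ on $\Sigma(\beta,L)$, where we take $C_1\ge1$.

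Put $\tilde f_h=G_h*P_n$ and $M=\max(1,\|f\|_\infty)$. By Lemma 6 there is $C_0=C_0(G)\ge1$ such that, for each $h\in[\lambda^{1/d},1]$, with probability at least $1-n^{-3}$,
$$
\|\tilde f_h-G_h*f\|_\infty\le C_0\sqrt M\,\sigma(h). \tag{5}
$$

We select $h$ by Lepski's method [10]. Given a sequence $\bar h=\bar h_n\to0$, set
$$
\mathcal H=\{2^{-j}\bar h:j\ge0\}\cap[\lambda^{1/d},1],\qquad \hat M=1+\|\tilde f_{\bar h}\|_\infty,
$$
$$
\hat h=\max\big\{h\in\mathcal H:\ \|\tilde f_h-\tilde f_{h'}\|_\infty\le4C_0\hat M^{1/2}\sigma(h')\ \text{ for all }h'\in\mathcal H,\ h'\le h\big\},
$$
and $\tilde f=\tilde f_{\hat h}$. Here and below, estimators are defined arbitrarily for those $n$ for which a construction does not make sense.

**Lemma 7.** *Suppose $f\in\Sigma(\beta,L)$ and $\bar h\ge\lambda^{1/(2\beta+d)}$ for large $n$. Then w.h.p.*
$$
\sigma(\hat h)+\|\tilde f-f\|_\infty+\|G_{\hat h}*f-f\|_\infty\le C\psi_n .
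$$

*Proof.* W.h.p. (5) holds for all $O(\log n)$ elements of $\mathcal H$. For large $n$ we then have $\|\tilde f_{\bar h}-f\|_\infty\le1$, so $M\le\hat M\le L+2$.

Let $h_*$ be the largest $h\in\mathcal H$ with $C_1h^\beta\le\sigma(h)$. Then $\sigma(h_*)\asymp\psi_n$. For $h'\le h_*$ in $\mathcal H$ we have $\|\tilde f_{h'}-f\|_\infty\le2C_0\hat M^{1/2}\sigma(h')$. Hence $\hat h\ge h_*$, and so $\|\tilde f-f\|_\infty\le6C_0\hat M^{1/2}\sigma(h_*)$. The bound on the third term follows from (5). ∎

## 3. Proof of Theorem 1

### The estimator

Write $r=r_n$ and $\Lambda=1/r$, and use the pilot with $\bar h=\exp\big(-\sqrt{\log n\,\log(1/r)}\,\big)$. Using (4), define a real Schwartz function $W$ by
$$
\mathcal FW(\xi)=\frac{\mathcal FG(\xi)\,\Theta(\xi)}{\Lambda^2\Theta(\Lambda\xi)-\Theta(\xi)} .
$$
Let $\hat p(x)$ be the truncation to $[0,1]$ of
$$
\frac{r/4-W_{\hat h}*P_n(x)}{\max(\tilde f(x),\,r/2)} .
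$$
Given the sample, draw independent Bernoulli variables $\zeta_i$ with means $\hat p(X_i)$. Set
$$
h_i=\Lambda\hat h\ \text{ if }\zeta_i=1,\qquad h_i=\hat h\ \text{ if }\zeta_i=0 .
$$
Where $f\ge r$, the mean of $h_i^2$ is roughly proportional to $1/f(X_i)$, so this is a randomized form of Abramson's law. We remove the randomization at the end of the proof.

Let $\beta_1=\min(\beta,1)$. If $r\ge n^{-\kappa}$, then $n^{-\sqrt\kappa}\le\bar h\le r^{1/\sqrt\kappa}$. So for small $\kappa(\beta,d)$ and large $n$, Lemma 7 applies and
$$
\psi_n\le\bar h^{\beta_1}\le r^{3d+8}. \tag{6}
$$

### The bias

By (4), $|\partial^\alpha\mathcal FW|\le C_\alpha\Lambda^{3|\alpha|}$ for every multi-index $\alpha$. Since $\mathcal FW$ is supported in a fixed ball,
$$
\|W\|_2\le C,\qquad |W(x)|+|\nabla W(x)|\le C\Lambda^{3d+6}(1+|x|)^{-d-2},\qquad \int W=\frac1{\Lambda^2-1}. \tag{7}
$$
For $h\in\mathcal H$ define the nonrandom functions
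$$
D=K_{\Lambda h}-K_h,\qquad g=\frac r4-W_h*f,\qquad f^\vee=\max(f,r/2),\qquad p=g/f^\vee .
$$
As $f$ is $\beta_1$-Hölder, (6) and (7) give
$$
\|W_h*f\|_\infty\le \frac{L}{\Lambda^2-1}+C\Lambda^{3d+6}h^{\beta_1}\le Cr^2 .
$$
Thus $0\le g\le r/2$ and $0\le p\le1$ for large $n$.

We have $\mathcal FK(\Lambda\xi)-\mathcal FK(\xi)=-|\xi|^2\big(\Lambda^2\Theta(\Lambda\xi)-\Theta(\xi)\big)$, and therefore $D*W_h=K_h*G_h-G_h$. Together with $\int D=0$, this gives the exact identity
$$
K_h*f+D*g-f=(G_h*f-f)-K_h*(G_h*f-f).
$$
If $f(t)\ge r$, then (6) gives $f\ge r/2$ on the ball $B(t,\Lambda h)$, so $pf=g$ there. Hence $B_h:=K_h*f+D*(pf)-f$ satisfies
$$
|B_h(t)|\le2\|G_h*f-f\|_\infty\quad\text{if }f(t)\ge r,\qquad\qquad \|B_h\|_\infty\le Cr. \tag{8}
$$
The second bound uses $0\le pf\le r/2$ and $\|K_h*f-f\|_\infty\le Ch^{\beta_1}$.

### The random terms

For every $h\in\mathcal H$, apply Lemma 6 to $W_h$ with $w=1$. Apply it also to $K_h$ and $K_{\Lambda h}$ with each of the weights $1$, $p$ and $r/(2f^\vee)$; note that $\Lambda h\le1$ by (6). W.h.p. all these bounds and Lemma 7 hold together. We work on this event and take $h=\hat h$. By (6) and (7), each of the bounds is then at most $C\psi_n$.

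Decompose
$$
\hat f-f=B_h+\big[K_h*(P_n-P)+D*(p(P_n-P))\big]+D*((\hat p-p)P_n)+R_\zeta,
$$
where
$$
R_\zeta(t)=\frac1n\sum_{i=1}^n(\zeta_i-\hat p(X_i))\,D(t-X_i).
$$
The bracket has sup-norm at most $C\psi_n$.

Since $\|\tilde f-f\|_\infty\le r/4$, we have $\max(\tilde f,r/2)\ge f^\vee/2$. Since $g=pf^\vee$ and $0\le p\le1$,
$$
|\hat p-p|\le\frac{|W_h*(P_n-P)|+|\tilde f-f|}{\max(\tilde f,r/2)}\le\frac{C\psi_n}{f^\vee}.
$$
Consequently,
$$
|D*((\hat p-p)P_n)|\le C\psi_n\,(K_h+K_{\Lambda h})*(P_n/f^\vee)\le C\psi_n(2+C\psi_n/r)\le C\psi_n .
$$

Finally, condition on the sample. Then $R_\zeta(t)$ is a sum of independent centred terms bounded by $C/(nh^d)$. Its variance is at most $n^{-1}\|D\|_\infty\,(|D|*P_n)(t)\le C/(nh^d)$. The function $R_\zeta$ vanishes outside $\bigcup_iB(X_i,1)$ and is $Ch^{-d-1}$-Lipschitz. Bernstein's inequality on an $n^{-2}$-net gives $\|R_\zeta\|_\infty\le C\sigma(h)\le C\psi_n$ with conditional probability at least $1-n^{-3}$.

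With (8) and Lemma 7, this proves both bounds of the theorem. To obtain a nonrandomized estimator, take the first $\zeta\in\{0,1\}^n$ that minimizes the observable quantity $\|R_\zeta\|_\infty$. ∎

## 4. Proof of Theorem 3

We first allow each observation to split its mass among several bandwidths, and we use this freedom to cancel the sampling noise one scale at a time. We then round to one bandwidth per observation.

The splitting combines calibration weights [4] with a dyadic scheme in the spirit of optimal matching [2]. The rounding uses the halving argument of Lovász, Spencer and Vesztergombi [12] and the following theorem, which Phillips and Tai [15] used for kernel density coresets.

**Banaszczyk's theorem [3].** *There is an absolute constant $c_B>0$ with the following property. If $\mathcal C\subset\mathbb R^m$ is a convex body of standard Gaussian measure at least $1/2$, and $z_1,\dots,z_N$ have Euclidean norm at most $c_B$, then $\sum_j\pm z_j\in\mathcal C$ for some choice of signs.*

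We use the following consequence. Let $(u_t)_{t\in T}$ and $(z_j)$ be finite families in a real Hilbert space, with norms at most $U$ and $V$ respectively. Then some choice of signs gives
$$
\max_{t\in T}\Big|\Big\langle u_t,\sum_j\pm z_j\Big\rangle\Big|\le c_B^{-1}UV\sqrt{2\log(8|T|)}. \tag{9}
$$
Indeed, in the span of these vectors, the convex set $\{z:\max_t|\langle u_t,z\rangle|\le U\sqrt{2\log(8|T|)}\}$ has Gaussian measure at least $3/4$. Apply the theorem to its intersection with a large ball.

### 4.1 Rounding

**Lemma 8.** *Assume (S). Let $n\ge3$, $x_1,\dots,x_n\in\mathbb R^d$ and $1/n\le b\le1$. Let $\pi_1,\dots,\pi_n$ be probability measures on $[b,2n]$. There are $h_i\in[b,2n]$ such that*
$$
\Big\|\sum_{i=1}^n\Big(K_{h_i}(\cdot-x_i)-\int K_s(\cdot-x_i)\,\pi_i(ds)\Big)\Big\|_\infty\le Cb^{-d}\log n .
$$

*Proof.* For any choice of the $h_i$, the function inside the norm vanishes outside $\bigcup_iB(x_i,2n)$ and is $Cn^2b^{-d}$-Lipschitz. So it suffices to bound it on a fixed $n^{-2}$-net $T$ of this set, with $|T|\le n^C$.

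The map $s\mapsto K_s$ is continuous in sup-norm. At arbitrarily small cost, we may therefore assume that each $\pi_i$ is uniform on a list of $2^q$ values, with repetitions allowed and the same $q$ for all $i$. For $s\ge b$ we have $\|K_s*G_{1/n^2}-K_s\|_\infty\le Cn^{-2}s^{-d-1}\le Cb^{-d}/n$. So at total cost $Cb^{-d}$ we may replace $K_s$ by $K_s*G_{1/n^2}$.

In $L^2(\mathbb R^d;\mathbb C)$ with inner product $\operatorname{Re}\int u\bar v$, Fourier inversion gives $K_s*G_{1/n^2}(t-x)=\langle u_t,v_{x,s}\rangle$, where
$$
u_t(\xi)=\frac{e^{it\cdot\xi}\,\mathcal FG(\xi/n^2)}{(2\pi)^d(1+b|\xi|)^{d/2}},\qquad v_{x,s}(\xi)=e^{ix\cdot\xi}\,\mathcal FK(s\xi)\,(1+b|\xi|)^{d/2}.
$$
The compact support of $\mathcal FG$ gives $\|u_t\|^2\le Cb^{-d}\log n$. For $s\ge b$, condition (S) gives
$$
\|v_{x,s}\|^2\le\int|\mathcal FK(s\xi)|^2(1+s|\xi|)^d\,d\xi\le Cb^{-d}.
$$

Split each list into pairs $(s,s')$, and apply (9) to all the vectors $v_{x_i,s}-v_{x_i,s'}$ together. From each pair keep the value that receives the sign $+$. This halves every list. At each $t\in T$, it changes the sum over $i$ of the list averages by at most $C2^{-q}b^{-d}\log n$.

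Repeat with $q-1,\dots,1$, until each list has one element $h_i$. The errors sum to at most $Cb^{-d}\log n$. ∎

### 4.2 Cubes of nearly equal probability

From $0\le f(x-\nabla f(x)/L)\le f(x)-|\nabla f(x)|^2/(2L)$ we get the standard inequality $|\nabla f|^2\le2Lf$. Thus
$$
\sqrt f\ \text{ is }\sqrt{L/2}\text{-Lipschitz}. \tag{10}
$$

Let $A\ge1$ be a constant to be fixed in §4.3; until then, no constant depends on $A$. Put
$$
m_k=A4^k\lambda,\qquad b_k=m_k^{1/(d+2)},\qquad 1\le k\le J,
$$
where $J$ is the largest integer with $m_J\le1$. Then $2^{-J}\asymp\sqrt{A\lambda}$.

For a half-open dyadic cube $Q$, let $\ell(Q)$ be its side and $Q^+$ its parent. Call $Q$ *regular* if $\inf_Qf\ge\ell(Q)^2$. Subcubes of regular cubes are regular. By (10), $\sup_Qf\le C\inf_Qf$ on a regular cube. Define
$$
\mathcal Q_k=\{Q:\ Q^+\text{ is regular},\ P(Q)\le m_k<P(Q^+)\},\qquad U_k=\bigcup_{Q\in\mathcal Q_k}Q .
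$$
The cubes of $\mathcal Q_k$ are disjoint. By repeated subdivision,

$(*)$ every regular cube $R$ with $P(R)>m_k$ is a union of proper subcubes that belong to $\mathcal Q_k$.

We need four properties.

**(i)** *If $Q\in\mathcal Q_k$, then $cm_k\le P(Q)\le m_k$ and $\ell(Q)\le b_k$, and on $Q$ we have $f\asymp m_k\ell(Q)^{-d}\ge b_k^2$.* This holds because $f$ varies by a bounded factor on $Q^+$, and $\ell(Q)^{d+2}\le P(Q)\le m_k$.

**(ii)** *For $k\ge2$, every $Q\in\mathcal Q_k$ is a union of cubes of $\mathcal Q_{k-1}$; in particular $U_k\subset U_{k-1}$.* Apply $(*)$ to $Q^+$ at level $k-1$.

**(iii)** *Outside $U_k$ we have $f\le Cb_k^2$.* Let $x\notin U_k$, and let $R\ni x$ be dyadic with $b_k<\ell(R)\le2b_k$. If $R$ were regular, then $P(R)\ge\ell(R)^{d+2}>m_k$, and $(*)$ would give $x\in U_k$. So $\inf_Rf<4b_k^2$, and (10) applies.

**(iv)** *The cubes of $\mathcal Q_k$ that meet a given ball of radius $2b_k$ have comparable sides.* On their union, $\sqrt f\ge cb_k$ by (i), and $\sqrt f$ oscillates by at most $Cb_k$ by (10). So $f$ varies there by a bounded factor, and (i) gives the claim.

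### 4.3 Splitting the empirical measure

Let $\Pi$ be the space of polynomials of degree at most $d$.

**Lemma 9.** *If $A$ is a large enough constant, then w.h.p. there are functions $w_1,\dots,w_J\ge0$ such that $\sum_kw_k\le1$, $w_k=0$ outside $U_k$, and*
$$
\int_Qq\,w_k\,dP_n=2^{-k}\int_Qq\,dP\qquad(Q\in\mathcal Q_k,\ q\in\Pi). \tag{11}
$$

*Proof.* For $Q\in\mathcal Q_k$, let $\mathbf q=(q_1,\dots,q_N)^\top$ be an orthonormal basis of $\Pi$ in $L^2(P(\cdot\mid Q))$, with $q_1=1$. The conditional density is comparable to the uniform density on $Q$. Rescaling $Q$ to the unit cube and using equivalence of norms on $\Pi$, we get $\sup_Q|q_j|\le C$.

The matrix
$$
\Gamma_Q=\frac1{P(Q)}\int_Q\mathbf q\mathbf q^\top\,dP_n
$$
has expectation $I$. Each entry is an average of i.i.d. variables whose absolute value and variance are at most $C/m_k$. By Bernstein's inequality, for $0<u\le1$,
$$
\mathbb P\big(\|\Gamma_Q-I\|>u2^{-k}\big)\le C\exp(-cu^2\,4^{-k}nm_k)=Cn^{-cu^2A}.
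$$
By (i) there are at most $\sum_kC/m_k\le Cn$ pairs $(k,Q)$. Choose $u$ small and then $A$ large. Then w.h.p. every $\Gamma_Q$ is invertible, and the function $v_k$ defined on each $Q\in\mathcal Q_k$ by
$$
v_k=\mathbf q^\top\Gamma_Q^{-1}(1,0,\dots,0)^\top
$$
satisfies $|v_k-1|\le2^{-k}/3$. By construction,
$$
\int_Q\mathbf q\,v_k\,dP_n=P(Q)(1,0,\dots,0)^\top=\int_Q\mathbf q\,dP. \tag{12}
$$

Set $w_k=0$ outside $U_k$, and on $U_k$ set
$$
w_k=(1-2^{-k})v_k-(1-2^{1-k})v_{k-1},
$$
where the second term is absent for $k=1$. Then $w_k\ge2^{-k}-2^{-k}/3-2^{1-k}/3=0$.

If $j$ is the last index with $x\in U_j$, the sum telescopes:
$$
\sum_kw_k(x)=(1-2^{-j})v_j(x)\le(1-2^{-j})(1+2^{-j}/3)\le1 .
$$
Finally, (11) follows from (12) at levels $k$ and $k-1$, together with (ii). ∎

### 4.4 Smoothing each piece

Fix a $C^\infty$ probability density $\omega$ supported in $[1,2]$, and put $\bar K=\int K_s\,\omega(s)\,ds$. This is a radial density supported in the ball of radius $2$.

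Write $K(x)=K_\circ(|x|)$ and $\Omega(x)=|x|^{1-d}\omega(|x|)$. For $x\ne0$, the substitution $s=u|x|$ gives
$$
\bar K(x)=\int_0^\infty K_\circ(1/u)\,\Omega(ux)\,\frac{du}u .
$$
The function $\Omega$ is smooth and supported in $\{1\le|x|\le2\}$. Differentiating under the integral, we obtain
$$
|\partial^\alpha\bar K_b(x)|\le C_\alpha b^{-d}|x|^{-|\alpha|}\qquad(x\ne0). \tag{13}
$$

We claim that, on the event of Lemma 9,
$$
\|\bar K_{b_k}*(w_kP_n)-2^{-k}f\|_\infty\le C2^{-k}b_k^2. \tag{14}
$$
Let $\nu=w_kP_n-2^{-k}1_{U_k}P$. By (11) and $w_k\ge0$, the restriction of $\nu$ to any $Q\in\mathcal Q_k$ annihilates $\Pi$ and has total variation at most $2^{1-k}m_k$. On $Q$, subtract from $\bar K_{b_k}(t-\cdot)$ either $0$ or a Taylor polynomial of degree $d$. By (13),
$$
|\bar K_{b_k}*\nu(t)|\le C2^{-k}m_kb_k^{-d}\sum_Q\min\Big\{1,\Big(\frac{\ell(Q)}{\operatorname{dist}(t,Q)}\Big)^{d+1}\Big\},
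$$
where the sum runs over the cubes of $\mathcal Q_k$ that meet $B(t,2b_k)$.

These cubes are disjoint and, by (iv), have sides comparable to a common value $\ell$. At most $C2^{jd}$ of them lie within distance $2^j\ell$ of $t$, so the sum is bounded. Since $m_kb_k^{-d}=b_k^2$, we get $\|\bar K_{b_k}*\nu\|_\infty\le C2^{-k}b_k^2$.

By (iii), $\bar K_{b_k}*(f1_{U_k^c})\le Cb_k^2$. By symmetry of $\bar K$ and Taylor's formula, $\|\bar K_{b_k}*f-f\|_\infty\le Cb_k^2$. These three bounds prove (14).

Give the remaining weight $w_0=1-\sum_{k\ge1}w_k$ the scale $b_0=n$, and let $\bar f=\sum_{k=0}^J\bar K_{b_k}*(w_kP_n)$. The term $k=0$ is at most $C/n$. By (14),
$$
\|\bar f-f\|_\infty\le\frac Cn+2^{-J}L+C\lambda^{2/(d+2)}\sum_{k=1}^J2^{k(2-d)/(d+2)}\le C\epsilon_n ,
$$
because $2^{J}\asymp\lambda^{-1/2}$.

Now $\bar f=n^{-1}\sum_i\int K_s(\cdot-X_i)\,\pi_i(ds)$, where $\pi_i$ has density $\sum_{k=0}^Jw_k(X_i)\,b_k^{-1}\omega(s/b_k)$. This is a probability measure on $[b_1,2n]$. Lemma 8 gives $\mathbf h$ with
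$$
\|f_{\mathbf h}-\bar f\|_\infty\le C\lambda b_1^{-d}\le C\lambda^{2/(d+2)}\le C\epsilon_n .
$$
This proves Theorem 3. ∎

## 5. Proof of Theorem 4

In this section $d\ge3$, and constants may depend on $f$. Let $e_1$ be the first coordinate vector, let $Z=\{x:x_1=0\}$, and put $N(u)=\int_{\mathbb R^{d-1}}K(u,y)\,dy$. The idea is that a sum of wide bumps that is almost zero on $Z$ cannot grow like $x_1^2$ next to $Z$.

**Lemma 10.** *For $u\in\mathbb R$ and $\eta>0$,*
$$
N(u+\eta)+N(u-\eta)\le3N(u)+C\eta^3. \tag{15}
$$
*Under (H) there is $\gamma>0$ such that, for $x\in\mathbb R^d$ and $0<\eta\le1$,*
$$
K(x+\eta e_1)\le2K(x)+C\eta N(x_1)+C\eta^{2+\gamma}. \tag{16}
$$

*Proof.* Put $k_3(u)=\int_{\mathbb R^{d-3}}K(u,0,0,y)\,dy$, with no integration if $d=3$. This function is even, nonnegative and compactly supported, and its derivative is Lipschitz. Polar coordinates in $(x_2,x_3)$ give
$$
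N(u)=2\pi\int_{|u|}^\infty k_3(v)\,v\,dv,\qquad N'(u)=-2\pi u\,k_3(u).
$$
Thus $N$ is even and nonincreasing on $[0,\infty)$, and $N''$ is Lipschitz. Bounding a third difference gives
$$
N(u-\eta)\le3N(u)-3N(u+\eta)+N(u+2\eta)+C\eta^3 .
$$
For $u\ge0$ we have $0\le N(u+2\eta)\le N(u+\eta)$, and (15) follows. Evenness gives the case $u<0$.

Now let $\nabla^2K$ be $\gamma_0$-Hölder. Write $x=|x|e$ with $|e|=1$, and let $B^+=\{v:|v|\le1,\ v\cdot e\ge0\}$. Expand $v\mapsto K(x+\theta v)$ to second order. The coefficients of a quadratic polynomial are bounded by a constant times its $L^1(B^+)$ norm. So for $\theta>0$,
$$
\theta^2|\nabla^2K(x)|\le C\int_{B^+}K(x+\theta v)\,dv+C\theta^{2+\gamma_0}.
$$
By radial symmetry, the integral is at most $\theta^{-d}\int_{|x|}^\infty N$. This is at most $\theta^{-d}N(x_1)$, since $N$ is nonincreasing on $[0,\infty)$ and vanishes beyond $1$. Taking $\theta=\eta^{1/(d+2)}$ and $\gamma=\gamma_0/(d+2)$, we get
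$$
\eta^2|\nabla^2K(x)|\le C\eta N(x_1)+C\eta^{2+\gamma}.
$$
Now (16) follows from $K\ge0$ and
$$
K(x+\eta e_1)+K(x-\eta e_1)\le2K(x)+\eta^2|\nabla^2K(x)|+C\eta^{2+\gamma_0}. \qquad ∎
$$

Fix $a>0$ and $R\in(0,1]$ with $\chi\ge a$ on $B(0,2R)$, and let $Z_0=Z\cap B(0,R)$. Note that $f\le Cx_1^2$ everywhere. Write
$$
\phi_i=K_{s_i}(\cdot-y_i),\qquad g=\frac1n\sum_i\phi_i,\qquad \varepsilon=\|g-f\|_\infty .
$$
In each part we choose a scale $r\to0$ and put $\rho=\tau r$, where $\tau\le1/2$ is a constant chosen last. No constant $C$ depends on $\tau$. We prove $\varepsilon\ge c\rho^2$, and may therefore assume $\varepsilon\le r^2$. Then
$$
g(x)\le Cx_1^2+r^2\ \text{ on }\mathbb R^d,\qquad g\le\varepsilon\ \text{ on }Z. \tag{17}
$$

### Part (a)

Let $r=c_0n^{-1/(d+2)}$. Let $I$ be the set of $i$ for which the support of $\phi_i$ meets the cylinder $\{z+ue_1:z\in Z_0,\ |u|\le\rho\}$.

Suppose $i\in I$ and $s_i<r$. Then $|x_1|\le3r$ on the support of $\phi_i$, and (17) gives $\|K\|_\infty\le Cnr^{d+2}=Cc_0^{d+2}$. Fix $c_0$ so small that this is false. Then $s_i\ge r$ for all $i\in I$.

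For a constant $S\ge1$ let
$$
I_0=\{i\in I:s_i\le S\},\qquad g_0=\frac1n\sum_{i\in I_0}\phi_i,\qquad g_1=\frac1n\sum_{i\in I\setminus I_0}\phi_i .
$$
The gradient of $g_1$ is $CS^{-d-2}$-Lipschitz. Fix $S$ so that this constant is at most $a$. For $z\in Z_0$ we then have
$$
g_1(z+\rho e_1)+g_1(z-\rho e_1)\le2\varepsilon+a\rho^2,\qquad g(z+\rho e_1)+g(z-\rho e_1)\ge2a\rho^2-2\varepsilon .
$$
Since $g=g_0+g_1$ on the cylinder,
$$
g_0(z+\rho e_1)+g_0(z-\rho e_1)\ge a\rho^2-4\varepsilon\qquad(z\in Z_0). \tag{18}
$$

For $r\le s\le S$, the functions $\phi_i$ with $i\in I_0$ and $s_i\le2s$ are supported in $\{|x_1|\le5s,\ |x|\le4S\}$. Integrating (17) over this set shows that there are at most $Cns^3$ of them. Summing over $s=2^jr$ gives
$$
\frac1n\sum_{i\in I_0}s_i^{-4}\le\frac Cr .
$$

Put
$$
F(u)=\int_Zg_0(z+ue_1)\,dz=\frac1n\sum_{i\in I_0}\frac1{s_i}N\Big(\frac{u-y_{i,1}}{s_i}\Big).
$$
The function $g_0$ is supported in $\{|x|\le4S\}$, so $F(0)\le C\varepsilon$ by (17). Let $|Z_0|$ be the $(d-1)$-dimensional volume of $Z_0$. By (18) and (15),
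$$
|Z_0|(a\rho^2-4\varepsilon)\le F(\rho)+F(-\rho)\le3F(0)+\frac{C\rho^3}n\sum_{i\in I_0}s_i^{-4}\le C\varepsilon+C\tau\rho^2 .
$$
For small $\tau$ this gives $\varepsilon\ge c\rho^2$, which proves (a).

### Part (b)

Now $y_i=X_i$ and $r=c_0\lambda^{1/(d+2)}$. Choose at least $cr^{1-d}$ disjoint balls $B(z,r)$ with $z\in Z_0$. For small $c_0$, each has probability at most $Cr^{d+2}\le\lambda/10$. So each contains no observation with probability at least $n^{-1/5}$.

Since $(d-1)/(d+2)\ge2/5$, the expected number $\mu_n$ of empty balls tends to infinity. The events that two given balls are empty are negatively correlated, because $(1-p-p')^n\le(1-p)^n(1-p')^n$. By Chebyshev's inequality, some ball $B(z,r)$ is empty with probability at least $1-1/\mu_n$. Fix such a $z$. The rest of the argument is deterministic and applies to every choice of the $s_i$.

Let $I=\{i:\phi_i(z+\rho e_1)>0\}$. For $i\in I$ we have $s_i\ge|X_i-z|-\rho\ge r/2\ge\rho$, and $\phi_i$ is supported in $\{|x-z|\le3s_i\}$. For $s\ge r/2$, integrating (17) over $B(z,6s)$ shows that at most $Cns^{d+2}$ indices $i\in I$ have $s_i\le2s$. Summing dyadically,
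$$
\frac1n\sum_{i\in I}s_i^{-d-2-\gamma}\le Cr^{-\gamma}. \tag{19}
$$

For $i\in I$, apply (16) with $x=(z-X_i)/s_i$ and $\eta=\rho/s_i$. We have $\int_Z\phi_i=s_i^{-1}N(x_1)$, and $\rho+|y-z|\le4s_i$ on the support of $\phi_i$. Therefore
$$
\phi_i(z+\rho e_1)\le2\phi_i(z)+C\int_Z\frac{\rho\,\phi_i(y)}{(\rho+|y-z|)^d}\,dy+C\rho^{2+\gamma}s_i^{-d-2-\gamma}.
$$
The integral $\int_Z\rho\,(\rho+|y-z|)^{-d}\,dy$ is finite and does not depend on $\rho$. Sum over $i\in I$, divide by $n$, and use (17) and (19):
$$
a\rho^2-\varepsilon\le g(z+\rho e_1)\le C\varepsilon+C\tau^\gamma\rho^2 .
$$
For small $\tau$ this gives $\varepsilon\ge c\rho^2$, which proves (b). ∎

## 6. Proofs of Theorem 2 and Corollary 5

**Theorem 2(a).** Take the pilot $\tilde f$ of Section 2 with $\bar h=1/\log n$. In a fixed enumeration of the positive rational vectors, let $\hat{\mathbf h}$ be the first one with
$$
\|f_{\hat{\mathbf h}}-\tilde f\|_\infty<\inf_{\mathbf h}\|f_{\mathbf h}-\tilde f\|_\infty+\frac1n .
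$$
It exists and is measurable, because $\mathbf h\mapsto f_{\mathbf h}$ is continuous in sup-norm. The estimator $\hat f=f_{\hat{\mathbf h}}$ does not depend on $\beta$ or $L$. By the triangle inequality,
$$
\|\hat f-f\|_\infty\le2\|\tilde f-f\|_\infty+\mathcal E_n(f)+\frac1n . \tag{20}
$$

By Lemma 7, the first term is w.h.p. at most $C\psi_n$. If $\beta\ge2$, Theorem 3 gives $\mathcal E_n(f)\le C\epsilon_n\le C\varphi_n$ w.h.p. If $\beta<2$, take all $h_i$ equal to $h=\lambda^{1/(2\beta+d)}$. The bias is then at most $Ch^\beta$, so Lemma 6 gives $\mathcal E_n(f)\le C\psi_n$ w.h.p. This proves the high probability bound.

We always have $\|\tilde f\|_\infty\le Cn$. Letting all $h_i\to\infty$ shows that $\mathcal E_n(f)\le L$. So by (20), the exceptional event contributes at most $C/n$ to the expectation.

**Theorem 2(b).** If $\varphi_n=\psi_n$, use (2). Otherwise $d\ge3$ and $\varphi_n=\lambda^{2/(d+2)}$. Take any $f$ as in Theorem 4. For small $u>0$, the density $u^df(ux)$ has the same form and belongs to $\Sigma(\beta,L)$. Apply Theorem 4(b) to it. ∎

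**Corollary 5.** We have $4/(8+d)\le2/(d+2)$ exactly when $d\le4$. In that case (S) holds automatically, and Theorem 2(a) with $\beta=4$ gives (3) on all of $\mathbb R^d$.

If $d\ge5$, the same rescaling places a density of the form in Theorem 4 in $\mathcal P_{C,4}$. By Theorem 4(a), which needs only (K), the error at this density is at least $cn^{-2/(d+2)}$ for all centres and bandwidths. This is not $O(\lambda^{4/(8+d)})$. ∎
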